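\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\oM}{\overline M}
\newcommand{\lc}{\mathrm{lc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Covariants and stable hypersurface arrangements}
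\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Alexeev's compact moduli of weighted hyperplane arrangements, in every dimension and over $\bZ$, to hypersurfaces of degrees $d_i$ and weights $b_i$ with $\sum b_i\lfloor d_i/2\rfloor\le1$. In dimension at least two, this is exactly the range in which all components of stable limits arise from linear changes of coordinates.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main statements}

Two classes of divisors on $\bP^{r-1}$ are known to have compact moduli of stable pairs in all dimensions and all characteristics:
\begin{enumerate}
\item weighted hyperplane arrangements, by Alexeev \cite{Ale08,Ale15}, who generalized \cite{Has03} and \cite{Kap93,HKT06}, and
\item the coordinate simplex together with a hypersurface of very small weight, by the theory of stable toric pairs \cite{Ale02}.
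\end{enumerate}
Both constructions rest on a torus action. Here we treat a class that contains both, and in which there is no distinguished torus.

Fix $r\ge2$, positive integers $d_1,\dots,d_n$, and rational weights $0<b_i\le1$ such that
\[
e:=\sum b_id_i-r>0 .
\]
An \emph{arrangement} is an $n$-tuple of hypersurfaces $B_i=\{f_i=0\}$ of degrees $d_i$ in $\bP=\bP^{r-1}$. They may be reducible or nonreduced. We put $B=\sum b_iB_i$, and call the arrangement \emph{lc} if the pair $(\bP,B)$ is log canonical. Let $\cM$ be the moduli stack of lc arrangements. As usual, a connected projective pair $(X,B)$ is \emph{stable} if it is slc (semi log canonical) and $K_X+B$ is ample. Our hypothesis will be
\begin{equation}\label{eq:star}\tag{$*$}
\sum_{i=1}^n b_i\lfloor d_i/2\rfloor\le1,\qquad\text{or}\qquad r=2 .
\end{equation}
Hyperplanes contribute nothing to the sum, so their number and their weights are unrestricted. To them one may add, for instance, a quadric or a cubic of any weight, or a hypersurface of degree $d$ and any weight up to $1/\lfloor d/2\rfloor$.

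\begin{theorem}[Existence]\label{thm:existence}
Assume \eqref{eq:star}. There is a proper algebraic stack $\ocM$ over $\bZ$, with finite diagonal and projective coarse moduli space, and a flat projective family $\cX\to\ocM$ with relative divisors $\cB_1,\dots,\cB_n$, such that:
\begin{enumerate}
\item All geometric fibers $(X,\sum b_iB_i)$ are stable pairs of dimension $r-1$. Moreover, $X$ is Cohen--Macaulay, and its components are normal and rational.
\item Two geometric points with isomorphic fibers are isomorphic.
\item $\cM$ is a dense open substack of $\ocM$, and the family restricts to the universal lc arrangement on it.
\end{enumerate}
For sufficiently divisible $m$, the sheaf $L=\cO_{\cX}(m(K_{\cX/\ocM}+\sum b_i\cB_i))$ is invertible and relatively very ample. A power of the Deligne pairing $\lambda=\langle L,\dots,L\rangle$ descends to an ample sheaf on the coarse space.
\end{theorem}

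The case $d_1=\dots=d_n=1$ is \cite[Thm.~1.1]{Ale08}, for the closure of the locus of lc arrangements; see Example~\ref{ex:hyperplanes}. We do not construct analogues of the other components of Alexeev's space. In higher degrees a stack is needed because arrangements can have automorphisms, and integrality of the $mb_i$ no longer makes $L$ invertible (Example~\ref{ex:conic}). Relative divisors are understood in Koll\'ar's sense, so they are required to be flat only away from codimension two in each fiber.

The stable limits can be written down. Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$, and let $\cX$ be a normal model of $\bP_K$ over $R$. A component of $\cX_k$ is \emph{linear} if, after a linear change of coordinates over $K$, the birational map $\cX\dashrightarrow\bP_R$ is an isomorphism at its generic point. A \emph{covariant of weight $m$} is an $\SL_r$-invariant integral polynomial $C(f_1,\dots,f_n;x)$ of degree $mb_i$ in the coefficients of $f_i$ and of degree $me$ in $x=(x_1,\dots,x_r)$. For an lc arrangement $f$ over $K$, the polynomials $C(f;x)$ generate an $R$-subalgebra of $\bigoplus_m K[x]_{me}$, the sum being over the $m$ with all $mb_i\in\bZ$. We call the $\Proj$ of its integral closure in this ring the \emph{covariant model} of $f$.

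\begin{theorem}[Stable limits]\label{thm:limits}
Assume \eqref{eq:star}, and let $f$ be an lc arrangement over $K$. After a finite extension of $K$, its covariant model $\cX$ has the following properties.
\begin{enumerate}
\item $K_{\cX/R}+\sum b_i\cB_i$ is $\bQ$-Cartier, where $\cB_i$ is the closure of $B_i$, and the special fiber is a stable pair.
\item Every component of $\cX_k$ is linear.
\item Every point of $\cX_k$ has a Zariski neighborhood in $\cX$ which is open in a normal toric $R$-scheme. Its torus is the complement of $r$ independent hyperplanes in $\bP_K$, which depend on the point.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Fix any degrees and weights for which \eqref{eq:star} fails, and let $k$ have characteristic zero. Then there is an lc arrangement over $k((t))$ whose stable model, over any finite extension where it is defined, has a component which is not linear.
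\end{theorem}

Over $\bQ$, a projective moduli space of stable pairs exists for all weights by the general theory \cite{Kol23}, and $\lambda$ is ample by \cite{PX17}. In that setting the new statements are Theorems~\ref{thm:limits} and~\ref{thm:sharp}. In positive and mixed characteristic no general existence theorem is available, and limits of stable pairs may even fail to be $S_2$ \cite{Kol23b,Pos25}. We do not decide whether Theorem~\ref{thm:existence} holds over $\bZ$ without \eqref{eq:star}. For recent work on the hyperplane case, see \cite{GS24}.

The starting point is \cite[\S6]{Ale08}, where log canonicity of a hyperplane arrangement at a point is compared with GIT semistability of the \emph{pointed} arrangement. The resulting map from $\bP$ to a GIT quotient generalizes Kapranov's visible contour \cite{Kap93}, which was expressed through logarithmic forms in \cite{HKT06}. We take its limits by normalizing, as in the theory of branchvarieties \cite{AK10}. The main new fact is that under \eqref{eq:star} every covariant of every arrangement, however singular, is a pluricanonical form with logarithmic poles. It takes the place of matroid theory, and it forces all relevant stabilizers to be tori.

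\begin{notations}
The letter $k$ always denotes an algebraically closed field, $R$ and $K$ are as above, and $t$ is a uniformizer of $R$. We put $G=\PGL_r$. The projective $\bZ$-scheme $F=\prod|\cO_\bP(d_i)|$ parametrizes arrangements. An affine toric $R$-scheme with torus $T$ is the spectrum of a normal finitely generated $R$-subalgebra of $K[T]$ which is spanned by monomials $t^a\chi^u$ and has fraction field $K(T)$.
\end{notations}

\section{Singularities along nondegenerate subvarieties}

We need inversion of adjunction only for a smooth ambient space. The following statement is \cite[Thm.~4.9]{Kol13} in characteristic zero, follows from \cite[Thms.~3.3, 4.9]{HW02} in equal characteristic $p$, and follows from the main theorems of \cite{MSTWW22} in mixed characteristic.

\begin{theorem}\label{thm:inversion}
Let $D\subset\bP_R$ be a hypersurface flat over $R$, let $z\in\bP(k)$, and let $c>0$ be rational. Suppose that at $z$ the pair $(\bP_k,cD_k)$ is klt if $\operatorname{char}k=0$, and strongly $F$-regular if $\operatorname{char}k>0$. Then $(\bP_R,\bP_k+cD)$ is plt at $z$.
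\end{theorem}

\begin{lemma}\label{lem:fedder}
Let $0\ne g\in k[y_1,\dots,y_{r-1}]$ and $\mu\ge1$. Suppose that $g$ has multiplicity at most $\mu$ at the origin, or that it has degree at most $\mu$ in each variable. Then for $c<1/\mu$ the pair $(\bA^{r-1},c\operatorname{div}g)$ is klt, resp.\ strongly $F$-regular, at the origin.
\end{lemma}

\begin{proof}
Let $\operatorname{char}k=p>0$, and let $q$ be a power of $p$. Under either hypothesis $g^j\notin(y_1^q,\dots,y_{r-1}^q)$ whenever $j\mu<q$. By Fedder's criterion \cite[\S2]{HW02}, the $F$-pure threshold of $g$ is at least $1/\mu$. In characteristic zero, both hypotheses survive reduction modulo large primes, so the log canonical threshold is at least $1/\mu$ by \cite[\S3]{HW02}.
\end{proof}

\begin{theorem}\label{thm:nondegenerate}
Assume \eqref{eq:star}. Let $f\in F(R)$, and let $Z\subset\bP_k$ be an irreducible closed subset which lies in no hyperplane. Then $(\bP_R,\bP_k+B)$ is lc at the generic point of $Z$.
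\end{theorem}

\begin{proof}
If $r=2$ then $Z=\bP_k$, and there is nothing to prove. Otherwise put $\mu_i=\lfloor d_i/2\rfloor$. A divisor $B_i$ with $\mu_i=0$ is a hyperplane and does not contain $Z$. Since $\sum b_i\mu_i\le1$ and log canonicity is a convex condition, it suffices to show, for each $i$ with $\mu_i\ge1$, that $(\bP_R,\bP_k+B_i/\mu_i)$ is lc at some closed point of $Z$.

Let $g$ be an equation of $(B_i)_k$. If $g$ has multiplicity at most $\mu_i$ at some point of $Z$, we use that point. If not, choose coordinates so that all $r$ coordinate points lie on $Z$. At each of them the multiplicity of $g$ is at least $\mu_i+1\ge d_i-\mu_i$. This says that $g$ has degree at most $\mu_i$ in each variable, and we use one of the coordinate points. In both cases Lemma~\ref{lem:fedder} and Theorem~\ref{thm:inversion} apply for all $c<1/\mu_i$, and we let $c$ tend to $1/\mu_i$.
\end{proof}

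\section{Covariants and GIT of pointed arrangements}

Let $S=\bigoplus S_m$ be the ring of covariants, and put
\[
N=\Proj S=(F\times\bP)/\!/G .
\]
We use Seshadri's form of GIT \cite{Ses77}, which is valid over $\bZ$ and over $R$. The ring $S$ is finitely generated. A geometric point $(f,p)$ is semistable iff some covariant of positive weight is nonzero at it. The quotient map from the semistable locus is affine and surjective, it sends disjoint closed invariant subsets to disjoint closed subsets, and each geometric fiber contains one closed orbit. \emph{Stable} will mean semistable with closed orbit and finite stabilizer.

\begin{definition}
Let $\Omega=\sum_j(-1)^jx_j\,dx_1\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_r$. The \emph{covariant form} attached to $C\in S_m$ and to an arrangement $f$ is
\[
\omega_C(f)=\frac{C(f;x)\,\Omega^{\otimes m}}{\prod f_i(x)^{mb_i}}\ \in\ H^0\big(\bP,m(K_\bP+B)\big).
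\]
\end{definition}

This expression has degree zero in $x$ and in each $f_i$, and it is $\SL_r$-invariant. So it depends neither on the equations nor on the linear coordinates. It makes sense over any base.

\begin{theorem}\label{thm:log}
Assume \eqref{eq:star}, and let $C\in S_m$.
\begin{enumerate}
\item Let $f\in F(K)$, and let $U$ be a smooth $R$-scheme whose generic fiber is birationally identified with $\bP_K$. Then $\omega_C(f)$ is a regular section of $\omega_{U/R}^{\otimes m}$ at the generic points of $U_k$.
\item Let $f\in F(k)$. Then $\omega_C(f)$ has a pole of order at most $m$ along every prime divisor over $\bP_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A generic point of $U_k$ defines a $\bZ$-valued valuation $v$ of $K(\bP)$ with $v(t)=1$. Fix a linear form $\ell_0\neq0$. Since $K$ is complete, the linear forms $\ell$ with $v(\ell/\ell_0)\ge0$ form a lattice. Take a basis of this lattice as the coordinates. Then $v(\ell/\ell_0)=0$ for every linear form $\ell$ over $R$ which is nonzero modulo $t$. Hence the center $Z\subset\bP_k$ of $v$ on $\bP_R$ lies in no hyperplane.

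In these coordinates $f$ extends to a point of $F(R)$, and $t^{-m}\omega_C(f)$ is a section of $m(K_{\bP_R/R}+\bP_k+B)$. By Theorem~\ref{thm:nondegenerate} its pole along $v$ has order at most $m$. Since $v(t)=1$, the form $\omega_C(f)$ has no pole along $v$.

(2) Realize the divisor as a smooth divisor $\{y=0\}$ on a smooth affine variety $U$, and let $a$ be the order of $\omega_C(f)$ along it. Take $R=k[[t]]$ and $U'=\{y=ty'\}\subset U_R\times\bA^1$. This scheme is smooth over $R$, and $dy=t\,dy'$. So the order of $\omega_C(f)$ along $U'_k$ is $a+m$, which is nonnegative by (1).
\end{proof}

We will repeatedly use the following restatement of the definition: if $m(K_X+D)$ is generated at a point of a normal variety $X$ by a form as in \ref{thm:log}(2), then $(X,D)$ is lc there.

\begin{corollary}\label{cor:git}
Assume \eqref{eq:star}, and let $f\in F(k)$.
\begin{enumerate}
\item If $(f,p)$ is semistable then $(\bP,B)$ is lc at $p$.
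\item $f$ is lc iff $(f,p)$ is semistable for every $p$.
\item If $(f,p)$ is semistable for some $p$, then the reduced identity component of the stabilizer of $f$ in $G$ is a torus.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $C(f;p)\ne0$ then $\omega_C(f)$ generates $m(K_\bP+B)$ at $p$.

(2) One implication is (1). The other is the usual comparison with the Hilbert--Mumford criterion, cf.\ \cite{Hac04}. If $(f,p)$ is unstable, there are coordinates $x_j$ and integers $w_j$ such that
\[
\sum w_j+e\max\{w_j\mid x_j(p)\ne0\}<\sum b_i\,w(f_i),
\]
where $w(f_i)$ is the least weight of a monomial of $f_i$. Adding a constant to all $w_j$ preserves this inequality, so we may take $\min w_j=0$. Then $w$ is a monomial valuation of $\bP$ with negative log discrepancy $\sum w_j-\sum b_iw(f_i)$.

(3) Otherwise the stabilizer contains $\bG_a$. An affine variety with a nontrivial $\bG_a$-action contains an open cylinder, in any characteristic \cite[Ch.~1, \S1]{Miy78}. So $\bP\setminus\operatorname{Supp}B$ contains an open subset $U\times\bA^1$. A nonzero regular $m$-canonical form on it has a pole of order at least $2m$ along $U\times\{\infty\}$. By \ref{thm:log}(2), all covariants of positive weight vanish on $f$, a contradiction.
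\end{proof}

By (2), the lc arrangements form an open subscheme $F^\lc\subset F$, and $\cM=[F^\lc/G]$. It contains the arrangements with simple normal crossings. For $f\in F^\lc$ we have a morphism
\[
\gamma_f\colon\bP\to N,\qquad p\mapsto[f,p],
\]
which is finite because $e>0$.

\section{One-parameter degenerations}\label{sec:degenerations}

In this section we assume \eqref{eq:star} and fix $f\in F^\lc(K)$. We also fix $m$ such that $S_m$ generates the Veronese subring $\bigoplus_jS_{jm}$. The covariant model $\cX$ is the normalization of $N_R$ in $K(\bP)$ with respect to $\gamma_f$. It is projective over $R$, with generic fiber $\bP_K$. Let $L$ be the pullback of $\cO_N(m)$. It is ample, and it is generated by sections $s_C$, $C\in S_m$.

We will use the \emph{reduced fiber theorem} \cite{BLR95}, \cite[\S3.5]{Tem10}. It says that a finite type family over an integral noetherian base, with geometrically reduced generic fiber, becomes flat with geometrically reduced fibers after an alteration of the base and a finite modification of the total space which does not change the generic fiber.

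The stabilizer of $f$ preserves the fibers of $\gamma_f$, so it is finite. Let $Y$ be the normalization of $F_R$ in $K(G)$ with respect to the orbit map $g\mapsto gf$. It is a projective $G_R$-scheme containing $G_K$ as an open subset. After a finite extension of $K$, we may assume that $Y_K$ is geometrically normal and $Y_k$ is reduced. Then $Y$ commutes with further finite extensions, which we will make freely.

Since $Y\to F_R$ is finite, $(Y\times\bP)^{ss}$ is the preimage of $(F\times\bP)^{ss}$. Its quotient by $G$ is both affine and projective over $N_R$, hence finite. The map $(g,p)\mapsto g^{-1}p$ identifies $K(G\times\bP)^G$ with $K(\bP)$. The rings of invariants are integrally closed in this field because $Y\times\bP$ is normal. Therefore
\[
\cX=(Y\times\bP)^{ss}/\!/G .
\]
In particular $\cX_k$ is reduced, since its affine rings embed into those of $Y_k\times\bP$. Thus $\cX$ also commutes with further extensions. Let $Y^0_k\subset Y_k$ be the open set of points $y$ such that $(y,p)$ is semistable for some $p$.

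The next lemma is a variant of Luna's slice argument which allows nonreduced stabilizers.

\begin{lemma}\label{lem:slice}
Let $y\in Y_k^0$ be a closed point. After translating $y$ by $G(k)$ and extending $K$, there are a subtorus $T$ of the diagonal torus, an element $g\in G(K)$, and an affine toric $R$-scheme $Z\supset T_K$ with a fixed point $z\in Z(k)$, such that $[h,\tau]\mapsto h\tau g$ extends to an open embedding
\[
G\times^TZ\hookrightarrow Y,\qquad[1,z]\mapsto y .
\]
\end{lemma}

\begin{proof}
Let $\bar y\in F(k)$ be the image of $y$, and let $T$ be the reduced identity component of its stabilizer. It is a torus by \ref{cor:git}(3), and after a translation it is diagonal. The equations of $\bar y$ are weight vectors for $T$. Lift them to weight vectors over $R$. This gives a neighborhood of $\bar y$ in $F_R$ which is a linear representation of $T$, with $\bar y$ at the origin.

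Choose a $T$-stable direct summand $\Sigma$ of this representation whose reduction is complementary to the tangent space of the reduced orbit $G\bar y$. The morphism
\[
G\times^T\Sigma\to F_R
\]
is between smooth $R$-schemes of the same dimension. It is quasi-finite at $[1,\bar y]$, since $\bar y$ is isolated in $\Sigma\cap G\bar y$. After replacing $\Sigma$ by a $T$-stable affine neighborhood of $\bar y$, it is quasi-finite everywhere, and therefore flat.

After extending $K$, there is a point $g\in G(K)\subset Y(K)$ which specializes to $y$. By flatness, after another extension the point $gf\in F(R)$ lifts to a point $[h,\sigma]$, where $h\in G(R)$ reduces to $1$ and $\sigma\in\Sigma(R)$ reduces to $\bar y$. Replace $g$ by $h^{-1}g$. It still specializes to $y$, and now $gf=\sigma$.

Let $Z$ be the normalization of $\Sigma$ in $K(T)$ with respect to the quasi-finite map $\tau\mapsto\tau\sigma$. Its coordinate ring is a graded normal subalgebra of $K[T]$, so $Z$ is an affine toric $R$-scheme. The point $1\in T(K)$ specializes to a point $z$ in the finite fiber over $\bar y$, and so $z$ is fixed. Finally, $G\times^TZ$ is normal, separated and quasi-finite over $F_R$, with function field $K(G)$. By Zariski's Main Theorem it is open in $Y$. Since $[1,1]$ maps to $g$, the point $[1,z]$ maps to $y$.
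\end{proof}

Finitely many of these charts cover $Y^0_k$, so a single extension of $K$ serves for all of them. In particular, $Y_k^0$ has finitely many $G$-orbits.

\begin{lemma}\label{lem:toric}
Statement \ref{thm:limits}(3) holds. Consequently, $\cX_k$ is Cohen--Macaulay, its components are normal, and it has only double normal crossings in codimension one.
\end{lemma}

\begin{proof}
Let $\xi\in\cX(k)$. Take a point $(y,p)$ in the closed orbit over $\xi$, and a chart at $y$ as in Lemma~\ref{lem:slice}. The complement of $(G\times^TZ)\times\bP$ in the semistable locus is closed and invariant, and it misses this orbit. So $\xi$ has an affine neighborhood whose preimage is $G\times^TW$, with $W\subset Z\times\bP$ open, affine and $T$-stable. This neighborhood is $\Spec\cO(W)^T$, and the orbit $O=T(z,p)$ is closed in $W$.

Put $J=\{j\mid x_j(p)\ne0\}$ and $W'=Z\times\{x_j\ne0,\ j\in J\}$. The orbit $O$ is also closed in $W'$, being a coset of a subtorus in a closed toric stratum. Hence there is an invariant function $h'$ on $W'$ with $O\subset W'_{h'}\subset W$, and then an invariant function $h$ on $W$ with $O\subset W_h\subset W'_{h'}$. Thus $\Spec\cO(W_h)^T$ is a neighborhood of $\xi$ which is open in $\Spec\cO(W')^T$. The ring $\cO(W')^T$ is normal, and it is spanned by monomials in $t$ and in the coordinates of $\tau^{-1}p$. Up to the substitution $g$, these are the coordinates on $\bP_K$. This proves \ref{thm:limits}(3).

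The remaining assertions are standard for toric $R$-schemes with reduced special fiber \cite[Ch.~I, \S3; Ch.~IV, \S3]{KKMS73}.
\end{proof}

\begin{lemma}\label{lem:linear}
Every component $X_s$ of $\cX_k$ is linear. If $f_s\in F(k)$ is the reduction of $f$ in the corresponding coordinates, then $(f_s,p)$ is stable for general $p$.
\end{lemma}

\begin{proof}
For $y\in Y_k^0$, the image of $(Gy\times\bP)^{ss}$ in $\cX_k$ equals the image of $(\{y\}\times\bP)^{ss}$. If the stabilizer of $y$ is infinite, this image has dimension less than $r-1$. There are only finitely many orbits $Gy$. So over a general point of $X_s$ every point $(y,p)$ has $y$ with finite stabilizer, and the fiber is a single closed orbit. Its image in $F\times\bP$ is stable because $Y\to F_R$ is finite.

Choose $y$ such that $(\{y\}\times\bP)^{ss}$ dominates $X_s$. In Lemma~\ref{lem:slice} we then have $T=1$ and $Z=\Spec R$, so that $g$ is a section of $Y$ through $y$. The map $(\{g\}\times\bP_R)^{ss}\to\cX$ is birational, and it sends the generic point of $\bP_k$ to that of $X_s$. Both local rings are discrete valuation rings, so they coincide. The arrangement in these coordinates is $gf$, which reduces to the image of $y$.
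\end{proof}

\begin{theorem}\label{thm:slc}
There is an isomorphism $L\cong\cO_\cX(m(K_{\cX/R}+\cB))$ sending $s_C$ to $\omega_C(f)$, where $\cB=\sum b_i\cB_i$. The divisor $\cB$ contains no component of the double locus of $\cX_k$, and the special fiber is a stable pair.
\end{theorem}

\begin{proof}
The isomorphism holds on the generic fiber. At the generic point of $X_s$, the forms $\omega_C(f)$ are regular and reduce to $\omega_C(f_s)$. By Lemma~\ref{lem:linear} these reductions are not all zero, so the forms generate $\omega_{\cX/R}^{\otimes m}$ there. The isomorphism therefore holds in codimension one, hence everywhere by normality.

Let $D_s\subset X_s$ be the double locus. At a codimension one point of $\cX_k$, the sheaf $\omega_{\cX/R}$ is invertible and restricts to $\omega_{X_s}(D_s)$. Hence $m\cB$ is Cartier there, and
\[
L|_{X_s}=\cO_{X_s}\big(m(K_{X_s}+D_s+\cB|_{X_s})\big).
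\]
This sheaf is generated by the forms $\omega_C(f_s)$. By \ref{thm:log}(2), the pair $(X_s,D_s+\cB|_{X_s})$ is lc. In particular $\cB|_{X_s}$ and $D_s$ have no common component. Together with Lemma~\ref{lem:toric}, this shows that the special fiber is slc. It is connected because the generic fiber is, and $L$ is ample.
\end{proof}

\section{Construction of the moduli stack and its family}

We continue to assume \eqref{eq:star}. We first put all the limits into one family over a projective scheme, and then identify isomorphic fibers.

A \emph{relative divisor}, or relative Mumford divisor \cite{Kol19}, is the closure of a relative Cartier divisor given on an open set whose complement has codimension at least two in each fiber. The fibers are required to be smooth at its generic points. Pullback is taken on such an open set.

Normalize $F\times N$ in the function field of $F\times\bP$, and apply the reduced fiber theorem to the resulting family over $F$. Then flatten the closures of the generic divisors $B_i$ by blowing up the base. We obtain an alteration $H\to F$, which we may take normal and projective over $\bZ$, and a finite morphism $\cX_H\to H\times N$. The scheme $\cX_H$ is flat over $H$, with geometrically reduced fibers and with generic fiber $\bP$. It is therefore normal. The closures $\cB_i$ are flat over $H$. As before, let $L$ and $s_C$ be pulled back from $N$.

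\begin{lemma}\label{lem:family}
\begin{enumerate}
\item The $\cB_i$ are relative divisors, and the geometric fibers of $\cX_H\to H$ satisfy \ref{thm:existence}(1).
\item $L\cong\cO(m(K_{\cX_H/H}+\cB))$, compatibly with base change.
\item For every component $X_s$ of a geometric fiber, there are an arrangement $f_s$ and a birational map $X_s\dashrightarrow\bP$ under which $s_C=\omega_C(f_s)$ for all $C$. The point $(f_s,p)$ is stable for general $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any point of $H$ is the image of the closed point under a morphism $\Spec R\to H$ which sends the generic point to the generic point. The pullback of $\cX_H$ is flat with reduced special fiber, hence normal, and it is finite over $N_R$. So it is the covariant model, and remains so after extending $K$. By flatness, the $\cB_i$ pull back to the closures of the $B_i$. Now (1) follows from Section~\ref{sec:degenerations}.

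The isomorphism in (2) is given on the generic fiber. By Theorem~\ref{thm:slc} it extends over the codimension one points of $H$, and hence everywhere by normality. Outside codimension two in each fiber, the family is Gorenstein and the $\cB_i$ are Cartier. This gives compatibility with base change.

Part (3) is Lemma~\ref{lem:linear}, after an extension of the algebraically closed field. It descends by spreading out and specializing.
\end{proof}

Replace $m$ by a multiple such that $L$ is very ample and has no higher cohomology on all fibers. Let $\cP$ be the stack of flat projective families with reduced connected Cohen--Macaulay fibers, Gorenstein in codimension one, together with K-flat relative divisors $B_1,\dots,B_n$. We require that $\cO(m(K+B))$ be invertible, very ample and without higher cohomology on the fibers, and that its Hilbert polynomial and the degrees of the $B_i$ be those of our family.

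We need three facts about K-flatness, which hold over any base \cite[4--6]{Kol19}. K-flat divisors of given degree are parametrized by a separated scheme of finite type. On a smooth family they are the relative Cartier divisors. Over a reduced base every relative divisor is K-flat. Invertibility of $\cO(m(K+B))$ is also a representable condition \cite[\S3.3]{Kol23}. Choosing a basis of sections therefore presents $\cP$ as the quotient of a separated $\bZ$-scheme of finite type by a general linear group. So $\cP$ is algebraic with affine diagonal. It contains $\cM$ as an open substack because $\bP$ is rigid, and our family gives a separated morphism $H\to\cP$.

The stack $\cP$ need not be separated. The following lemma is the substitute.

\begin{lemma}\label{lem:separated}
Let $\cX^1,\cX^2\in\cP(R)$ be families each of which is pulled back from $H$ or from $\cM$. Then every isomorphism between their generic fibers extends over $R$.
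\end{lemma}

\begin{proof}
Let $L^1,L^2$ be the log pluricanonical sheaves, generated by the sections $s^1_C,s_C^2$. The isomorphism identifies $L^1_K$ with $L^2_K$. It need not match the sections.

After extending $K$, we may assume that the data in \ref{lem:family}(3) for both generic fibers are defined over $K$. The family $\cX^2$ is smooth over $R$ at the generic points of its special fiber. By \ref{thm:log}(1), the sections $s^1_C$ are regular at these points. Hence they are sections of $L^2$.

The ring $A^1=\bigoplus_jH^0(\cX^1,(L^1)^j)$ is integral over the $R$-algebra generated by the $s^1_C$. The analogous ring $A^2$ is integrally closed in $A^2\otimes K$ because $\cX^2_k$ is reduced. So $A^1\subset A^2$, and by symmetry $A^1=A^2$. Thus the isomorphism extends. It respects the divisors, which are the closures of their generic fibers.
\end{proof}

It follows that the affine morphism $H\times_\cP H\to H\times H$ is finite. In particular, the two projections $H\times_\cP H\to H$ are proper.

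\begin{lemma}\label{lem:image}
The morphism $H\to\cP$ factors as $H\to\ocM\to\cP$, where $\ocM$ is a reduced algebraic stack of finite type, the first arrow is proper and surjective, and the second is a monomorphism.
\end{lemma}

\begin{proof}
Call a \emph{chart} a smooth morphism $U\to\cP$ from a scheme of finite type, together with an open and closed subset $H'\subset H_U$ which is proper over $U$ and is a union of fibers of $H_U\to U$. Let $M'\subset U$ be its scheme-theoretic image. Then $M'$ is reduced, and $H\times_\cP M'=H'$.

Charts cover $H$. Indeed, let $U\to\cP$ be smooth, and let $u\in U$ have nonempty fiber $H_u$. This fiber is proper, since after a field extension it is a fiber of $H\times_\cP H\to H$. So it is open and closed in the fiber of a compactification of $H_U\to U$. Lifting this decomposition to an \'etale neighborhood of $u$ and shrinking, we get $H_U=H'\sqcup H''$, with $H'$ proper over $U$ and $H_u\subset H'$. The morphism $H'\times_UH''\to H'\to U$ is proper, and its image misses $u$. Removing this image gives a chart.

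Given two charts $(U_1,H_1)$ and $(U_2,H_2)$, pull both back to $U_{12}=U_1\times_\cP U_2$. There $H_1\cap H_2$, $H_1\setminus H_2$ and $H_2\setminus H_1$ are proper, with pairwise disjoint images. Scheme-theoretic images commute with flat base change. Hence $M_1\times_\cP M_2$ is the image of $H_1\cap H_2$, and it is open in $M_1\times_{U_1}U_{12}$. So it is smooth over $M_1$, and likewise over $M_2$.

Take finitely many charts covering $H$, and put $M_\bullet=\bigsqcup M_j$. Then $M_\bullet\times_\cP M_\bullet\rightrightarrows M_\bullet$ is a smooth groupoid. Its quotient stack $\ocM$ maps to $\cP$ by a monomorphism. The morphism $H\to\cP$ factors through $\ocM$ on the smooth cover $\bigsqcup H_j$, hence globally. The base change of $H\to\ocM$ to $M_j$ is the proper surjection $H_j\to M_j$.
\end{proof}

\begin{definition}
We call $\ocM$ the moduli stack of \emph{stable hypersurface arrangements}. Its family $(\cX,\cB_i)$ is pulled back from $\cP$.
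\end{definition}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:existence} (Existence)]
Part (1) is \ref{lem:family}(1). Part (2) holds because $\ocM\to\cP$ is a monomorphism. The sheaf $L$ is invertible and relatively very ample by the definition of $\cP$.

The diagonal of $\ocM$ is affine, and it becomes finite on the proper cover $H\times H$. So it is finite. Since $H$ is proper over $\bZ$, so is $\ocM$. By Lemma~\ref{lem:separated}, the morphism $H\times_\cP\cM\to\cM$ is proper. It is dominant, hence surjective. Therefore $\ocM\times_\cP\cM\to\cM$ is a proper surjective monomorphism onto a reduced stack, that is, an isomorphism. Thus $\cM$ is open in $\ocM$, and it is dense because $H$ is irreducible. This proves (3).

It remains to prove that $\lambda$ is ample. The coarse space $\oM$ exists by \cite{KeM97}, and a power of $\lambda$ descends to it. The Chow forms of the cycles defined by the finite maps $X\to N\subset\bP(S_m)$ give a morphism $c$ from $H$ to a projective space, with $c^*\cO(1)=\lambda|_H$; see \cite{KnM76} and \cite[\S1]{Zha96}.

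We claim that a geometric fiber of $c$ carries only finitely many isomorphism classes of pairs. The cycle bounds the number of components $X_s$ and determines their images in $N$. By \ref{lem:family}(3), a general point of the image of $X_s$ is the class of a stable point $(f_s,p)$. So this image determines the orbit of $f_s$. That orbit determines $X_s\to N$, which is the normalization of $N_k$ in $k(\bP)$. It also determines $D_s+B|_{X_s}$, which is $1/m$ times the common polar divisor of the forms $\omega_C(f_s)$. This divisor splits into $D_s$ and the $b_iB_i$ in finitely many ways. Since $X$ is $S_2$ with double normal crossings in codimension one, it is determined by the $X_s$ and by the birational identifications between the components of the $D_s$. These identifications commute with the finite maps to $N$, so there are finitely many of them. This proves the claim.

Let $H\to H'$ be the Stein factorization of $c$. By the claim, $H\to\oM$ contracts its fibers, and hence factors through a surjection $H'\to\oM$. The pullback of $\lambda$ to $H'$ is ample. So $H'\to\oM$ is finite, and $\lambda$ is ample on $\oM$.
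\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits} (Stable limits)]
The three parts are Theorem~\ref{thm:slc}, Lemma~\ref{lem:linear} and Lemma~\ref{lem:toric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (Sharpness)]
We have $r\ge3$ and $a:=\sum b_i\lfloor d_i/2\rfloor>1$. Let $O=\{i\mid d_i\text{ is odd}\}$. To a quadric $Q$ and linear forms $\ell_i$, $i\in O$, associate the arrangement
\[
f^0_i=Q^{\lfloor d_i/2\rfloor}\ell_i\quad(i\in O),\qquad f_i^0=Q^{d_i/2}\quad(i\notin O).
\]
This defines a finite equivariant morphism $|\cO(2)|\times|\cO(1)|^O\to F$. Hence the covariants of $(Q,\ell_i)$, for the weights $(a,b_i)_{i\in O}$, are integral over the image of $S\otimes k$.

Put $a'=\min(a,r/2)$, so that $a'>1$. Since $2a+\sum_{i\in O}b_i>r$, we can choose rational numbers $0\le\alpha_i\le b_i$, $i\in O$, with $\sum\alpha_i=r-2a'$. Write $\alpha$ as a convex combination, with rational coefficients $c_I$, of the indicator vectors of subsets $I\subset O$ with $|I|\le r$. Let $\delta_I$ be the determinant of the matrix of $Q$ bordered by the $\ell_i$, $i\in I$. It is a nonzero invariant, of degree $r-|I|$ in $Q$ and of degree $2$ in each of these $\ell_i$. For sufficiently divisible $m$,
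\[
C'=\prod_I\delta_I^{mc_I/2}\cdot Q(x)^{m(a-a')}\prod_{i\in O}\ell_i(x)^{m(b_i-\alpha_i)}
\]
is a covariant of $(Q,\ell_i)$ of weight $m$. Take $Q$ and the $\ell_i$ general. Then the form attached to $C'$ has a pole of order $ma'>m$ along $\{Q=0\}$. By integrality, there is a covariant $C\in S$, whose weight we again call $m$, such that $\omega_C(f^0)$ has a pole of order greater than $m$ along $\{Q=0\}$.

Let $U'$ be the smooth model over $k[[t]]$ attached to this divisor in the proof of \ref{thm:log}(2). Then $\omega_C(f^0)$ has a pole along $U'_k$. Put $f=f^0+t^jg$, where $g$ has simple normal crossings and $j\gg0$. The arrangement $f$ over $k((t))$ has simple normal crossings, and $\omega_C(f)$ still has a pole along $U'_k$. This persists under base change.

Let $(\cX,\cB)$ be the stable model of $f$ over a finite extension $R$, and suppose that all components of $\cX_k$ are linear. A covariant form is regular along any linear component, so $\omega_C(f)$ is a section of $m(K_{\cX/R}+\cB)$. The pair $(\cX,\cX_k+\cB)$ is lc. As in the proof of \ref{thm:log}(1), it follows that $\omega_C(f)$ has no pole along $U'_k$, a contradiction.
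\end{proof}

\section{Some examples}

\begin{example}\label{ex:hyperplanes}
Let all $d_i=1$. By the first fundamental theorem of invariant theory, covariants are polynomials in the Pl\"ucker coordinates of $(f_1,\dots,f_n)$ and in the values $f_i(x)$. So $N$ is the scheme $\mathrm{Gr}^e_\beta$ of \cite[\S6]{Ale08}. Alexeev's limits are reduced closed subschemes of it \cite[\S7]{Ale08}, so they are the special fibers of the covariant models. Hence the fibers over $\ocM$ are exactly his weighted stable hyperplane arrangements lying over the closure of the lc locus.
\end{example}

In the remaining examples $r=3$ and $\operatorname{char}k=0$.

\begin{example}\label{ex:conic}
Take a conic and two lines, all of weight $1$:
\[
f_1=x^2+y^2+yz+t^2z^2,\qquad f_2=y,\qquad f_3=z .
\]
At $t=0$ the first line is tangent to the conic. Put $u=tz$ and $w=yz$. The stable model is
\[
\cX=\{yu=tw\}\subset\bP(1,1,1,2)_R,
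\]
with $\cB_1=\{x^2+y^2+u^2+w=0\}$, $\cB_2=\{y=w=0\}$ and $\cB_3=\{u=w=0\}$. Its special fiber consists of two copies of $\bP(1,1,2)$ glued along a ruling. They are the linear components for the coordinates $(x,y,z)$ and $(x/t,y/t^2,z)$. In the second system of coordinates it is the other line that becomes tangent. Here $K_X+B=\cO(1)$ has index $2$, although the weights are integers.
\end{example}

\begin{example}
The family $\{xz-y^2=tw\}\subset\bP(1,1,1,2)_R$ degenerates $\bP^2$ to $\bP(1,1,4)$. This component is centered on a conic, and it is not linear. Cut out the $B_i$ by general forms of degrees $d_i$. Those of odd degree pass through the vertex with two branches, and the limit is stable iff
\[
\sum_{d_i\text{ odd}}b_i\le1 .
\]
Since $\sum b_id_i>3$, this can only happen when \eqref{eq:star} fails. For a quintic of weight $b<1$ and a line of weight $1-b$, it happens for every $b>1/2$, and $1/2$ is the bound given by \eqref{eq:star}.
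\end{example}

\end{document}
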